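\documentclass[aps,pre,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Kh}{K^{\leftrightarrow}}
\newcommand{\Kv}{K^{\updownarrow}}
\newcommand{\Tc}{T_{\mathrm{c}}}
\newcommand{\fb}{f_{\mathrm{b}}}
\newcommand{\fh}{f_{\mathrm{s}}^{\leftrightarrow}}
\newcommand{\fv}{f_{\mathrm{s}}^{\updownarrow}}
\newcommand{\fc}{f_{\mathrm{c}}}
\newcommand{\Po}{P_{\mathbf{o}}}
\newcommand{\Pe}{P_{\mathbf{e}}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The open Ising rectangle: corner free energy,\\ critical expansion and uniform finite-size scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free energy of the anisotropic Ising model on the $L\times M$ rectangle with open boundaries is split exactly, for all sizes and temperatures, into explicit bulk, surface and corner terms, two integrals of elementary functions, and a residual determinant. From this formula we derive its asymptotics in the whole temperature range, with error bounds. Above $\Tc$ we obtain the corner free energy for arbitrary anisotropy and prove the product formula conjectured by Hucht. At $\Tc$ we prove an expansion to all orders in $1/M$. It contains the Cardy--Peschel logarithm and the Kleban--Vassileva eta function, and no further logarithms. Its constant term, known numerically as $-0.0049488147(2)$ in the isotropic case, is found in closed form. Finally, we show that the residual free energy approaches an explicit scaling function uniformly in temperature, with error $O(M^{-2})$ in the critical window.
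\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about finite-size effects at phase transitions comes from exact solutions of the square lattice Ising model \cite{Onsager,Kaufman,McCoyWu}. On the torus, where Fourier analysis applies, the critical free energy has been expanded to all orders in the inverse size \cite{FF,IIH}. The $L\times M$ rectangle with open boundary conditions has no translation symmetry, and its corners produce new terms. For isotropic couplings at the critical temperature $\Tc$, conformal field theory \cite{CP,KV} predicts
\begin{equation}
\log Z=-LM\fb-(L+M)f_{\mathrm s}+\tfrac1{16}\log(LM)-\tfrac18\log\big[\eta(\ii L/M)\,\eta(\ii M/L)\big]+F_0+o(1),\label{eq:cft}
\end{equation}
where $\eta$ is the Dedekind function. It does not determine $F_0$. Wu, Izmailian \& Guo \cite{WIG} tested (\ref{eq:cft}) numerically and found $F_0=-0.0049488147(2)$. Their fits also indicate that the remainder is a series in integer powers of $1/M$ without logarithms.

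Exact results for this geometry are due to Baxter \cite{Baxter} and Hucht \cite{H1,H2,H3}. Baxter derived the corner free energy $\fc$ below $\Tc$, which had been conjectured by Vernier \& Jacobsen \cite{VJ}. Hucht \cite{H1} wrote $Z$, for even $M$, as a strip factor times a residual determinant. The strip factor is a double product over the roots of a polynomial of degree $M$, and the surface and corner terms are hidden in it. He also conjectured a product formula for $\fc$ above $\Tc$. In \cite{H2} he computed the finite-size scaling limit and found agreement with the conformal predictions, and in \cite{H3} he expressed $Z$ by Hankel and Toeplitz determinants. To our knowledge, the high-temperature conjecture, the exact value of $F_0$, the form of the corrections to (\ref{eq:cft}) and error bounds for the scaling limit have remained open.

We settle these four questions. The central step is an exact evaluation of the strip factor at finite $M$, even or odd, in which the roots no longer occur (Theorem~\ref{thm:exact}). It yields $\fc$ on both sides of $\Tc$ (Theorem~\ref{thm:off} and the Appendix). At $\Tc$ it leads to a complete asymptotic expansion for arbitrary anisotropy (Theorem~\ref{thm:crit}). In particular, (\ref{eq:cft}) holds with
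\begin{equation}
F_0=\frac G\pi+\frac32\zeta_{\mathrm R}'(-1)+\log\Gamma(\tfrac14)-\frac58\log\pi-\frac{43}{48}\log2=-0.00494881473\ldots,\label{eq:F0}
\end{equation}
where $G$ is Catalan's constant and $\zeta_{\mathrm R}$ is Riemann's zeta function. Theorem~\ref{thm:scal} joins the three temperature regimes by one uniform approximation.

We begin with the known determinant for $Z^2$. Following \cite{H1}, we use the reflection symmetry to expand $Z$ in Vandermonde minors. We then separate the odd and even roots of the characteristic polynomial by a scalar factorization across a branch cut. Contour integrals serve a similar purpose in \cite{Baxter} for $M\to\infty$ and in \cite{H2} in the scaling limit. Here the factorization is done at finite $M$, and it turns the double product into the logarithmic energy of an explicit measure on the cut. The remaining sections estimate this energy and the residual determinant. To identify the eta function we use a modularity argument of Kleban \& Zagier \cite{KZ}, see also \cite{BDJS}, whose hypotheses we establish for the lattice model.

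\section{Model and transfer matrix representation}

For $L,M\ge1$ and reduced couplings $\Kh,\Kv>0$ the partition function is
\begin{equation}
Z=\sum_{\sigma_{\ell,m}=\pm1}\exp\Big(\Kh\sum_{\ell=1}^{L-1}\sum_{m=1}^M\sigma_{\ell,m}\sigma_{\ell+1,m}+\Kv\sum_{\ell=1}^{L}\sum_{m=1}^{M-1}\sigma_{\ell,m}\sigma_{\ell,m+1}\Big).
\end{equation}
We use the parameters
\begin{gather}
a=\ee^{2\Kh}\tanh\Kv,\quad b=\ee^{-2\Kh}\tanh\Kv,\quad A=a+a^{-1},\quad B=b+b^{-1},\nonumber\\
\alpha=\frac{1-a}{1+a},\qquad\beta=\frac{1-b}{1+b},\qquad k=\sinh2\Kh\sinh2\Kv=\frac{\beta-\alpha}{\beta+\alpha}.
\end{gather}
Then $2\le A<B$ and $|\alpha|<\beta<1$, and $\alpha$ has the sign of $T-\Tc$.

Let $\tanh K^*=\ee^{-2\Kh}$. On a space with basis $e_1,\dots,e_M,e_1',\dots,e_M'$, let $\mathcal V_1$ act on every pair $(e_m,e_m')$ as $\big(\begin{smallmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{smallmatrix}\big)$ with $t=2K^*$. Let $\mathcal V_2$ act in the same way on every pair $(e_m',e_{m+1})$ with $t=-2\Kv$, and fix $e_1$ and $e_M'$. Put $\mathcal T=\mathcal V_1^{1/2}\mathcal V_2\mathcal V_1^{1/2}$, and let $|\mat e\rangle$ be the $2M\times M$ matrix with columns $(e_m+e_m')/\sqrt2$. The only result on the Ising model that we quote is
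\begin{equation}
Z^2=(2\sinh2\Kh)^{LM}(\cosh\Kh)^{-2M}\det\langle\mat e|\mathcal T^L|\mat e\rangle .\label{eq:start}
\end{equation}
This is the final formula of \cite[Sec.~2]{Baxter}, written in a real basis. It holds for all $L$, $M$ and $T$. For even $M$ see also \cite{H1}.

Let $\mat S$ be the $M\times M$ matrix of the reflection $m\mapsto M+1-m$. Multiplying out, we find
\begin{equation}
\diag(\mat1,\mat S)\,\mathcal T\,\diag(\mat1,\mat S)=\begin{bmatrix}\mat T_+&\mat T_-\\ \mat T_-&\mat T_+\end{bmatrix},\qquad\mat T_+=\frac{A+B-2\mat J}{B-A},
\end{equation}
where $\mat J$ is tridiagonal with off-diagonal entries $1$ and diagonal $(a,0,\dots,0,b)$. The first row of $\mat T_-$ has the two nonzero entries $(\mat T_-)_{1,M}=\sinh2K^*\cosh^2\Kv$ and $(\mat T_-)_{1,M-1}=-\sinh^2K^*\sinh2\Kv$. For $M=1$, read $\mat J=a+b$ and $\mat T_-=\sinh 2K^*$. Conjugation by $\diag(\mat1,-\mat1)$ inverts $\mathcal T$. Hence the positive definite matrix $\mat T=\mat T_++\mat T_-$ has the inverse $\mat T_+-\mat T_-$, and with $\mat S^\pm=(\mat1\pm\mat S)/2$,
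\begin{equation}
\langle\mat e|\mathcal T^L|\mat e\rangle=\mat S^+\mat T^L\mat S^++\mat S^-\mat T^{-L}\mat S^- .\label{eq:blocks}
\end{equation}

\section{Eigenvalues and the variable $s$}

The matrix $\mat J$ has simple eigenvalues $x_1>\dots>x_M>-2$. Let $P(x)=\det(x-\mat J)$ and $\sigma_\mu=(-1)^{\mu-1}$. A normalized eigenvector $\psi=\psi_\mu$ satisfies
\begin{equation}
\psi(m+1)+\psi(m-1)=x_\mu\psi(m),\qquad\psi(0)=a\psi(1),\qquad\psi(M+1)=b\psi(M).\label{eq:rec}
\end{equation}
The $(1,M)$ entry of $(x-\mat J)^{-1}$ is $1/P(x)$, so $\psi(1)\psi(M)=1/P'(x_\mu)$, which has sign $\sigma_\mu$. Since $\mat T_+=(\mat T+\mat T^{-1})/2\ge\mat 1$, we have $x_\mu\le A$, and $\psi$ is also an eigenvector of $\mat T$. The identity $(\mat T_-\psi)(1)=\sinh^2K^*\sinh2\Kv\,(B-x_\mu)\psi(M)$ shows that its $\mat T_-$ eigenvalue is nonzero with sign $\sigma_\mu$. Thus $x_\mu<A$ and
\begin{equation}
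\mat T\psi_\mu=\ee^{\sigma_\mu\gamma_\mu}\psi_\mu,\qquad\gamma_\mu=\gamma(x_\mu)>0,\qquad\sinh^2\frac{\gamma(x)}2=\frac{A-x}{B-A}.\label{eq:gamma}
\end{equation}

We parametrize $x$ by
\begin{equation}
x=\zeta+\zeta^{-1},\qquad\zeta=\frac{1-s}{1+s},\qquad w=s^2=\frac{x-2}{x+2},\qquad\operatorname{Re}s\ge0 .
\end{equation}
The interval $A<x<B$, that is $|\alpha|<s<\beta$, will be called the cut. With $r_0=(1+a)(1+b)$ and $R=\sqrt{(\alpha^2-w)(\beta^2-w)}$ we define
\begin{subequations}
\begin{align}
r&=\sqrt{(1+a^2-ax)(1+b^2-bx)}=\frac{r_0R}{1-w},\\
h&=1+ab-\tfrac12(a+b)x=\frac{r_0(\alpha\beta-w)}{1-w},\\
g&=\frac{\zeta^{M+1}r}{(1-a\zeta)(1-b\zeta)}=\frac{\zeta^MR}{(s+\alpha)(s+\beta)} .
\end{align}
\end{subequations}
The root $r$ is analytic off $[A,B]$ and positive for $x<A$. We note that $1-ab=r_0(\alpha+\beta)/2$, $a-b=r_0(\beta-\alpha)/2$, $r(-2)=r_0$, $r(2)=r_0|\alpha|\beta$, and
\begin{gather}
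r^2-h^2=\tfrac14(a-b)^2(4-x^2),\label{eq:rh}\\
g^2=\ee^{-2\omega(s)}\,\frac{\alpha-s}{\alpha+s},\qquad\omega(s)=2M\artanh s+\artanh\frac s\beta .\label{eq:omega}
\end{gather}
Solving the recursion in (\ref{eq:rec}) gives
\begin{equation}
P=\frac{\zeta^{-M}(1-a\zeta)(1-b\zeta)-\zeta^M(\zeta-a)(\zeta-b)}{1-\zeta^2}=\frac{r\,(g^{-1}-g)}{s\,(x+2)} .\label{eq:P}
\end{equation}
The value $P(2)=r_0[M\alpha\beta+(\alpha+\beta)/2]$ vanishes only on a curve in the region $\alpha<0$. We exclude this curve for now and recover it by continuity. Then $g^2=1$ at every $x_\mu$. The quantity $\zeta^m[\psi(m+1)-\zeta\psi(m)]$ is independent of $m$. Comparing $m=0$ with $m=M$ gives $g\,\psi(M)/\psi(1)=-r/(1+b^2-bx_\mu)<0$, and so
\begin{equation}
g(x_\mu)=-\sigma_\mu .\label{eq:parity}
\end{equation}

\section{The Vandermonde minors}

Let $\mathbf o$ and $\mathbf e$ be the sets of odd and even indices in $\{1,\dots,M\}$. Call a set $I$ balanced if it has equally many odd and even elements. By Jacobi's identity for complementary minors, the determinants of the two blocks in (\ref{eq:blocks}) have the ratio $\det\mat T^L$. The Cauchy--Binet formula for the first block therefore gives
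\begin{equation}
\big[\det\langle\mat e|\mathcal T^L|\mat e\rangle\big]^{1/2}=\ee^{\frac L2\sum_\mu\gamma_\mu}\sum_{I\text{ balanced}}p_I\prod_{\mu\in I}\ee^{-L\gamma_\mu}.\label{eq:CB}
\end{equation}
Here $p_I$ is the squared minor of $(\langle\psi_\mu,\phi_j^+\rangle)$ with rows $\mu\in\mathbf o\triangle I$, and $\phi_0^\pm,\phi_1^\pm,\dots$ are the standard orthonormal bases of the ranges of $\mat S^\pm$, numbered from the center outwards. By orthogonality, $p_I$ is also the squared minor of $(\langle\psi_\mu,\phi_j^-\rangle)$ with rows $\mu\in\mathbf e\triangle I$.

For any solution $f$ of the recursion, $f(m)^2+f(m+1)^2-x_\mu f(m)f(m+1)$ is independent of $m$. For $f=\psi$, evaluation at both ends shows that it equals $r|\psi(1)\psi(M)|$. For $f=\psi\pm\mat S\psi$, evaluation at $m=0$ then gives $2(r\pm\sigma_\mu h)/|P'|$. Let $\epsilon\in\{0,1\}$ be the residue of $M$ modulo $2$, and put
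\[
d_+=(2-x)(2+x)^\epsilon,\qquad d_-=(2+x)^{1-\epsilon}.
\]
Evaluating the same invariant at the center, we get
\[
\langle\psi_\mu,\phi_0^+\rangle^2=2^\epsilon\,\frac{r+\sigma_\mu h}{d_+|P'|},\qquad\langle\psi_\mu,\phi_0^-\rangle^2=\frac{r-\sigma_\mu h}{d_-|P'|}.
\]
In such formulas all functions are taken at $x_\mu$. By the recursion, $\langle\psi_\mu,\phi_j^\pm\rangle$ is $\langle\psi_\mu,\phi_0^\pm\rangle$ times a polynomial of degree $j$ in $x_\mu$. Its leading coefficient is $1$, except that it is $2^{-1/2}$ for $\phi_j^+$ with $j\ge1$ and $M$ odd. With $\Delta(I)=\prod_{\mu<\nu\in I}(x_\mu-x_\nu)$ it follows that
\begin{equation}
p_I=2^\epsilon\Delta(\mathbf o\triangle I)^2\prod_{\mu\in\mathbf o\triangle I}\frac{r+\sigma_\mu h}{d_+|P'|}=\Delta(\mathbf e\triangle I)^2\prod_{\mu\in\mathbf e\triangle I}\frac{r-\sigma_\mu h}{d_-|P'|}.\label{eq:minor}
\end{equation}

\section{Factorization of the characteristic polynomial}

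We need a form of Schwarz's formula. Let $f$ be an algebraic function that is analytic and nonzero in the upper half-plane, with $f(x)\simeq f_\infty x^n$ at infinity. Then
\begin{equation}
\log|f(x)|=\log|f_\infty|-\frac1\pi\int_{\mathbb R}\log|x-x'|\;\dd\arg f(x'+\ii0),\label{eq:Schwarz}
\end{equation}
where a local behavior $(x-x_0)^p$ counts as a jump $-p\pi$ of the argument. Indeed, the imaginary part of $\log f+\pi^{-1}\int\log(x-x')\,\dd\arg f$ is a bounded harmonic function with constant boundary values, so it is constant.

We apply this to $\Lambda=s(1+g)/(1-g)$. As $g(-s)=1/g(s)$, the function $\Lambda$ is even in $s$. It is therefore meromorphic in $x$ off $[A,B]$, and it tends to $1$ as $x\to\infty$. On the upper side of the cut $g=-\ii|g|$, so that
\begin{equation}
\Lambda=s\,\ee^{-2\pi\ii\theta},\qquad\theta=\frac1\pi\arctan|g|,\qquad|g|=\ee^{-\omega(s)}\sqrt{\frac{s-\alpha}{s+\alpha}} .\label{eq:theta}
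\end{equation}
The function $\theta$ vanishes at $s=\beta$. At $s=|\alpha|$ it has the limit
\begin{equation}
\theta_0=0\quad(T>\Tc),\qquad\theta_0=\tfrac14\quad(T=\Tc),\qquad\theta_0=\tfrac12\quad(T<\Tc).
\end{equation}
Integrals without limits run over the cut, so $\int\dd\theta=-\theta_0$.

By (\ref{eq:P}) and (\ref{eq:parity}), $\Lambda$ has simple zeros at the odd roots, simple poles at the even roots, and no others except possibly at $x=\pm2$. At $x=-2$ we have $g=(-1)^{M+1}$ and $P\ne0$, which gives $|\Lambda|\asymp|x+2|^{-\epsilon}$. At $x=2$ we have $g=1,\ \pm\ii,\ -1$ for $\alpha>0$, $\alpha=0$, $\alpha<0$, which gives $|\Lambda|\asymp|x-2|^{2\theta_0}$. Write $P=\Po\Pe$, where the monic factors contain the odd and the even roots. Then (\ref{eq:Schwarz}) reads
\begin{equation}
\Big|\frac{\Po}{\Pe}\Big|=\frac{|x+2|^\epsilon|\Lambda|}{H},\qquad\log H(x)=2\theta_0\log|x-2|+2\int\log|x-x'|\,\dd\theta(x').\label{eq:ratio}
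\end{equation}
Together with (\ref{eq:P}) this determines both factors on the real axis:
\begin{equation}
\Po^2=\Big|\frac{r(1+g)^2}{g\,d_-}\Big|H^{-1},\qquad\Pe^2=\Big|\frac{r(1-g)^2}{g\,d_+}\Big|H .\label{eq:PoPe}
\end{equation}

\section{The leading minor}

For $I=\emptyset$, the two forms of (\ref{eq:minor}) are $2^\epsilon\prod_{\mathbf o}(r+h)/(d_+|\Pe|)$ and $\prod_{\mathbf e}(r+h)/(d_-|\Po|)$. We multiply them and insert (\ref{eq:PoPe}):
\begin{equation}
p_\emptyset^2=2^\epsilon\prod_{\mu=1}^M\frac{|r+h|}{2\sqrt r}\,H^{-\sigma_\mu/2}\;\Big(\prod_{\mathbf o}|d_+|\prod_{\mathbf e}d_-\Big)^{-1/2}.\label{eq:p1}
\end{equation}
Let $\ell_\pm=\int\log(x\mp2)\,\dd\theta$ and $E_0=\iint\log|x-x'|\,\dd\theta\,\dd\theta'$, where $\dd\theta'=\dd\theta(x')$. Using (\ref{eq:ratio}) on the cut, where $|\Lambda|=s$, we find
\begin{align*}
\tfrac12\sum_\mu\sigma_\mu\log H(x_\mu)&=\theta_0\log\Big|\frac{\Po(2)}{\Pe(2)}\Big|+\int\log\Big|\frac{\Po}{\Pe}\Big|\dd\theta\\
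&=\theta_0\log\Big|\frac{\Po(2)}{\Pe(2)}\Big|+(\tfrac12-2\theta_0)\ell_+-(\tfrac12-\epsilon)\ell_--2E_0 .
\end{align*}
The bracket in (\ref{eq:p1}) is $|\Po(2)\Pe(-2)|$ for even $M$ and $|\Po(2)\Po(-2)|$ for odd $M$. By (\ref{eq:PoPe}) it equals $|\Po(2)|\,2^\epsilon r_0^{1/2}H(-2)^{1/2-\epsilon}$ in both cases, and $\log H(-2)=2\ell_-+4\theta_0\log2$. Hence $\ell_-$ cancels, and
\begin{align}
2\log p_\emptyset={}&\sum_\mu\log\frac{|r+h|}{2\sqrt r}+2E_0-(\tfrac12-2\theta_0)\ell_+-\tfrac14\log r_0+\big[\tfrac\epsilon2-(1-2\epsilon)\theta_0\big]\log2\nonumber\\
&-(\tfrac12+\theta_0)\log|\Po(2)|+\theta_0\log|\Pe(2)| .\label{eq:p2}
\end{align}
The values at $x=2$ follow from $\Po\Pe=P$ and from (\ref{eq:ratio}), (\ref{eq:PoPe}):
\begin{align*}
\alpha>0:&\quad\Po(2)^2=4^\epsilon r(2)\,\ee^{-2\ell_+},\\
\alpha=0:&\quad|\Po(2)/\Pe(2)|=\tfrac12\,4^\epsilon\ee^{-2\ell_+},\qquad P(2)=1-b,\\
\alpha<0:&\quad\Pe(2)^2=4^{1-\epsilon}r(2)\,\ee^{2\ell_+}.
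\end{align*}
In each case $\epsilon$ drops out of (\ref{eq:p2}), and $\ell_+$ combines with $E_0$ into the logarithmic energy
\begin{equation}
E=\iint\log\big|s^{-2}-s'^{-2}\big|\,\dd\theta\,\dd\theta'=E_0+2\theta_0\ell_++\theta_0^2\log4 .\label{eq:E}
\end{equation}
The outcome is
\begin{equation}
p_\emptyset^2=\kappa\,\ee^{2E}\prod_\mu\frac{|r+h|}{2\sqrt r\,|x_\mu-2|^{2\theta_0}},\qquad\kappa^4=\frac1{r_0\,r(2)},\quad\frac{1-b}{r_0},\quad\frac{r(2)^3}{r_0}\label{eq:p3}
\end{equation}
for $\alpha>0$, $\alpha=0$ and $\alpha<0$, respectively.

Only single products over the roots are left. From (\ref{eq:P}), $a^MP(A)=b^MP(B)=1-ab$, and so $\prod_\mu r=1-ab$. On the cut we introduce
\begin{equation}
\chi=\frac1\pi\arcsin\frac{s-\alpha\beta/s}{\beta-\alpha},\qquad\lambda=\frac2\pi\arcsin\sqrt{\frac{x-A}{B-A}},\qquad\mathsf m=\frac{(s+\alpha)(s+\beta)}{2(\alpha+\beta)s},\label{eq:chi}
\end{equation}
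with $\int\dd\chi=1-2\theta_0$ and $\int\dd\lambda=1$. On its upper side $\arg(r+h)=-\pi(\chi+\frac12)$. By (\ref{eq:rh}) and $h(-2)>0$, the function $r+h$ can vanish only at $x=2$, where it behaves like $(x-2)^{2\theta_0}$. Formula (\ref{eq:Schwarz}), applied to $r+h$ and to $\ee^\gamma$, gives
\begin{subequations}\label{eq:pot}
\begin{align}
\log\frac{|r+h|}{|x-2|^{2\theta_0}}&=\log(2\tanh\Kv\cosh^2\Kh)+\int\log|x-x'|\,\dd\chi(x'),\\
\gamma(x)&=\log\frac{\sinh2\Kv}{\sinh2\Kh}+\int\log|x-x'|\,\dd\lambda(x').
\end{align}
\end{subequations}
Summation over the roots replaces $\log|x-x'|$ by $\log P(x')$, and on the cut (\ref{eq:P}) becomes
\begin{equation}
P=(1-ab)\,\zeta^{-M}\,\mathsf m\,(1+|g|^2).\label{eq:Pcut}
\end{equation}
Thus
\begin{equation}
\log p_\emptyset=\frac M2\log(\tanh\Kv\cosh^2\Kh)+\log\kappa'+\frac12\int\log\big[\zeta^{-M}\mathsf m\,(1+|g|^2)\big]\dd\chi+E,\label{eq:p4}
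\end{equation}
where $\kappa'^2=\kappa(1-ab)^{1/2-2\theta_0}$. In the three cases,
\begin{equation}
\kappa'=(1-k^2)^{-1/8},\qquad(\beta/2)^{1/8},\qquad(k^2-1)^{-1/8}\sqrt{(1+k)|\alpha|}\,.
\end{equation}

It remains to evaluate $\int\log\mathsf m\,\dd\chi$. From (\ref{eq:chi}), $2\mathsf m=1\pm\sqrt{1-k^2\cos^2\pi\chi}$, with the sign of $s^2+\alpha\beta$. Put $W=\sqrt{1-k^2\sin^2t}$. For $\alpha>0$, $\chi$ increases from $-\frac12$ to $\frac12$, and the integral is $\frac2\pi\int_0^{\pi/2}\log\frac{1+W}2\,\dd t$. For $\alpha=0$ it is half of this expression at $k=1$, namely $2G/\pi-\log2$. For $\alpha<0$, $\chi$ decreases from $\frac12$ and returns to $\frac12$, and the integral is
\[
\frac1\pi\int_0^{\arcsin(1/k)}\log\frac{1+W}{1-W}\,\dd t=\frac2\pi\int_0^{1/k}\mathrm K(t)\,\dd t ,
\]
where $\mathrm K(t)$ is the complete elliptic integral of modulus $t$. The two sides agree because both vanish at $k=\infty$ and have the $k$-derivative $-2\mathrm K(1/k)/(\pi k^2)$.

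\section{Resulting partition function}

The first form of (\ref{eq:minor}) gives
\[
\frac{p_I}{p_\emptyset}=\prod_{\mu\in I}\hat v_\mu\prod_{\mu<\nu\in I}(x_\mu-x_\nu)^{2\sigma_\mu\sigma_\nu},\qquad\hat v_{\mu\in\mathbf o}=\frac{d_+\Pe^2}{(r+h)|P'|},\qquad\hat v_{\mu\in\mathbf e}=\frac{(r-h)\Po^2}{d_+|P'|}.
\]
Since $I$ is balanced, factors $\mathrm{const}^{\sigma_\mu}$ in $\hat v_\mu$ have no effect. By (\ref{eq:rh}) and (\ref{eq:PoPe}) we may therefore take $\hat v_\mu=8r(r-h)H^{\sigma_\mu}/[(a-b)|(4-x^2)P'|]$ for both parities. Differentiating (\ref{eq:P}) at a root gives $|(4-x^2)P'|=4r|D|/(x+2)$, where
\begin{equation}
D=-\partial_s\log g=\frac{2M}{1-w}+\frac{\alpha}{\alpha^2-w}+\frac{\beta}{\beta^2-w}.
\end{equation}
We now pass from $x$ to $w$ by $x-x'=\frac14(x+2)(x'+2)(w-w')$. This divides $\hat v_\mu$ by $(x_\mu+2)^2/4$, and it shows that $H$ is a constant multiple of
\begin{equation}
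\mathcal H(w)=|w|^{2\theta_0}\exp\Big(2\int\log(s^2-w)\,\dd\theta\Big)=\Big(\frac{|w|}{\alpha^2-w}\Big)^{2\theta_0}\exp\Big(-2\int\frac{\theta\,\dd(s^2)}{s^2-w}\Big).\label{eq:H}
\end{equation}
Accordingly we define
\begin{equation}
v_\mu=\frac{4(R-\alpha\beta+w)\,\mathcal H^{\sigma_\mu}}{(\beta-\alpha)\,|D|}\bigg|_{w=w_\mu},\qquad Y_{\mu\nu}=\frac{\sqrt{v_\mu v_\nu}\;\ee^{-L(\gamma_\mu+\gamma_\nu)/2}}{w_\mu-w_\nu}\quad(\mu\in\mathbf o,\ \nu\in\mathbf e).\label{eq:Y}
\end{equation}
Cauchy's determinant and the Cauchy--Binet formula give
\begin{equation}
\sum_I\frac{p_I}{p_\emptyset}\prod_{\mu\in I}\ee^{-L\gamma_\mu}=\sum_I\prod_{\mu\in I}v_\mu\ee^{-L\gamma_\mu}\prod_{\mu<\nu\in I}(w_\mu-w_\nu)^{2\sigma_\mu\sigma_\nu}=\det(\mat1+\mat Y\mat Y^\top).\label{eq:sum}
\end{equation}
For even $M$ this is the residual determinant of \cite{H1}. Finally we put
\begin{equation}
X=\omega(\alpha)=-M\log a-\tfrac12\log k .
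\end{equation}
We combine (\ref{eq:start}), (\ref{eq:CB}), (\ref{eq:p4}) and (\ref{eq:sum}), and evaluate $\sum_\mu\gamma_\mu$ by (\ref{eq:pot}) and (\ref{eq:Pcut}). Below $\Tc$ we also add and subtract $|X|/2$. This proves the following formula.

\begin{theorem}\label{thm:exact}
For all $L,M\ge1$, all positive couplings and $T\ne\Tc$,
\begin{equation}
\log Z=-LM\fb-L\fh-M\fv-\fc+\mathcal I+\mathcal E+\log\det(\mat1+\mat Y\mat Y^\top).\label{eq:main}
\end{equation}
The two integrals are built from the elementary functions (\ref{eq:theta}) and (\ref{eq:chi}),
\begin{equation}
\mathcal I=\frac12\int\log(1+|g|^2)\,(L\,\dd\lambda+\dd\chi),\qquad\mathcal E=\iint\log\Big|\frac{\alpha^2}{s^2}-\frac{\alpha^2}{s'^2}\Big|\,\dd\theta\,\dd\theta'+\theta_0|X| .
\end{equation}
The coefficients do not depend on $L$ or $M$ and are given by
\begin{subequations}
\begin{align}
-\fb&=\tfrac12\log(2\sinh2\Kv)-\tfrac12\int\log\zeta\,\dd\lambda,\\
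-\fh&=-\log\cosh\Kv+\tfrac12\int\log\mathsf m\,\dd\lambda,\\
-\fv&=\tfrac12\log\tanh\Kv-\theta_0\log a-\tfrac12\int\log\zeta\,\dd\chi,\\
-\fc&=-\tfrac18\log(1-k^2)+\frac1\pi\int_0^{\pi/2}\log\frac{1+\sqrt{1-k^2\sin^2t}}2\,\dd t&&(T>\Tc),\label{eq:fc}\\
-\fc&=-\tfrac18\log(1-k^{-2})+\tfrac12\log(1+k^{-1})+\frac1\pi\int_0^{1/k}\mathrm K(t)\,\dd t&&(T<\Tc).
\end{align}
\end{subequations}
At $T=\Tc$, formula (\ref{eq:main}) holds with $-\fc+\mathcal E$ replaced by $\frac18\log\frac\beta2+\frac G\pi-\frac12\log2+E$. If $w_1=0$, then $v_1$ is defined by continuity.
\end{theorem}

\section{Uniform estimates}

From now on the couplings lie in a fixed compact subset of $(0,\infty)^2$, the ratio $L/M$ is bounded below, and $M$ is large. The bound on $L/M$ loses nothing, as the two directions can be exchanged. Positive constants $c,C,p$ depend only on these data and may change from line to line. We use the shifted width and aspect ratio
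\begin{equation}
N=\omega'(0)=2M+\frac1\beta,\qquad\rho=\frac{2L\sqrt{1-\beta^2}+1}{2M\beta+1}.\label{eq:rho}
\end{equation}
Such shifts are familiar as extrapolation lengths, see for instance \cite{SD}. Note that $\beta-|\alpha|\ge c$ and $N|\alpha|\le|X|\le CN|\alpha|$.

\subsection{The residual matrix}

For $x=2\cos\varphi$ with $0<\varphi<\pi$, put $s=\ii\tau$ and $\tau=\tan(\varphi/2)$. Then $g=\ee^{-\ii\Theta}$, where
\[
\Theta=M\varphi+\arg(\alpha+\ii\tau)+\arg(\beta+\ii\tau)\in(M\varphi,M\varphi+\pi),\qquad\dd\Theta/\dd\tau=D .
\]
The phase $\Theta$ starts at a value at most $\pi$ and ends at $(M+1)\pi$. For $\alpha\ge0$ it is increasing. For $\alpha<0$ it can decrease only on an initial interval, because $(\alpha^2+\tau^2)D$ is increasing. Hence $\Theta(\varphi_\mu)=\mu\pi$ and $(\mu-1)\pi<M\varphi_\mu<\mu\pi$ for all $\mu\ge2$, and also for $\mu=1$ if $x_1<2$. By (\ref{eq:gamma}),
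\[
L\gamma_\mu\ge cL(|\alpha|+\varphi_\mu)\ge c\rho\,(\mu+|X|)\qquad(\mu\ge2).
\]
The difference $\dd\Theta/\dd\varphi-M$ lies in $[0,2]$ for $\tau\ge1$, and in $[-1/(2\sin\varphi),1/\sin\varphi]$ for $\tau\le1$. So $M/2\le\dd\Theta/\dd\varphi\le3M$ for $\varphi\ge\pi/(2M)$. This implies
\[
N^2|w_\mu-w_\nu|\ge c\quad(\mu\ne\nu),\qquad N\tau_\mu\le C\mu^2,\qquad D(w_\mu)\ge\frac M{1+\tau_\mu^2}\quad(\mu\ge2\text{ or }\alpha\ge0).
\]
By (\ref{eq:H}), $\mathcal H\le1$ for $w<0$. We have $\theta\le\frac12$ everywhere and $\theta\le\ee^{-Ns}$ for $s\ge2|\alpha|$, so $1/\mathcal H(w_\mu)\le C(1+X^2)$ for $\mu\ge2$.

The case $\mu=1$, $\alpha<0$ needs a separate argument. By (\ref{eq:omega}), every root satisfies
\begin{equation}
\alpha\sinh u+s\cosh u=0,\qquad u=\omega(s).\label{eq:root}
\end{equation}
Here $u\in(0,|X|)$ or $u\in\ii(0,\pi/2)$. In both ranges $s\omega'(s)-u=O(|u|^3/N^2)$ and $|\sinh u\cosh u-u|\ge c|u|^3$. Eliminating $\alpha$ by (\ref{eq:root}), we get
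\begin{equation}
\frac{|w|}{(\alpha^2-w)|D|}=\Big|\frac{s\sinh^2u}{\sinh u\cosh u-s\omega'(s)}\Big|=\frac su\,\frac{u\sinh^2u}{\sinh u\cosh u-u}\,\big(1+O(N^{-2})\big).\label{eq:first}
\end{equation}
This is regular at $u=0$ and at most $C(1+|X|)/N$. By (\ref{eq:H}) it is an upper bound for $\mathcal H/|D|$.

Finally, $R-\alpha\beta+w\le C(|\alpha|+|s|)(1+|s|)$ at every root. Altogether $N^2v_\mu\le C(\mu+|X|)^p$ for all $\mu$. Since $\nu\ge2$ in (\ref{eq:Y}), we conclude that
\begin{equation}
|Y_{\mu\nu}|\le C\,\ee^{-c\rho(\mu+\nu+|X|)} .\label{eq:Ybound}
\end{equation}
Recall that $0\le\log\det(\mat1+\mat Y\mat Y^\top)\le\sum Y_{\mu\nu}^2$. We can also apply this inequality with $v_\mu$ replaced by $v_\mu\ee^{c\mu}$ for small $c$. It follows that the terms of (\ref{eq:sum}) with $\sum_{\mu\in I}\mu>n$ have a sum of at most $C\ee^{-cn}$.

\subsection{The variable $u$}

Let $s(u)$ be the inverse function of $u=\omega(s)$, and let dots denote $u$-derivatives. The function $s(u)$ is odd and increasing on $\mathbb R$, and concave for $u>0$. From (\ref{eq:omega}) we have $|\omega''|\le2\omega'^2$ and $|\omega'''|\le8\omega'^3$ on $(-\beta,\beta)$. Also, $\omega/N$ is analytic and bounded on a fixed disc, so $Ns(u)=u\,(1+O(u^2/N^2))$ for complex $|u|\le cN$. For real $u$ these facts give
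\begin{equation}
|\ddot s/\dot s|\le2,\qquad|\ddot s/\dot s|+|\dddot s/\dot s|\le C\min\{1,(1+|u|)^2/N^2\}.\label{eq:sder}
\end{equation}
The divided difference $d(u,u')=[s(u)-s(u')]/(u-u')$ is an average of $\dot s$. Therefore, with $\bar u=\max(|u|,|u'|)$,
\begin{equation}
|\log Nd(u,u')|\le C\bar u\min\{1,(1+\bar u)^2/N^2\}.\label{eq:d}
\end{equation}
As $s(u)^2-s(u')^2=(u^2-u'^2)\,d(u,u')\,d(u,-u')$, the right-hand side of (\ref{eq:d}) also bounds, on the cut,
\begin{equation}
\log\frac{s^{-2}-s'^{-2}}{N^2(u^{-2}-u'^{-2})}\qquad\text{and}\qquad\log\frac{\alpha^2(s^{-2}-s'^{-2})}{X^2(u^{-2}-u'^{-2})}\quad(\alpha\ne0)\label{eq:kernel}
\end{equation}
in absolute value.

\section{Free energy contributions away from criticality}

Let $|X|\ge1$. On the cut put $y=u-|X|>0$ and $j=(s-|\alpha|)/(s+|\alpha|)$. Concavity, (\ref{eq:sder}) and $\omega'(\alpha)\le CN$ give
\begin{equation}
\frac{c\min(y,1)}{|X|}\le j\le\frac y{y+2},\qquad2y\le j\frac{\dd u}{\dd j}=\frac{s^2-\alpha^2}{2|\alpha|\dot s}\le y(1+y)\,\ee^{2y}.\label{eq:j}
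\end{equation}
The measure in $\mathcal I$ is
\begin{equation}
\pi(L\,\dd\lambda+\dd\chi)=\Big[\frac{2L\sqrt{(1-\alpha^2)(1-\beta^2)}}{1-s^2}+1+\frac{\alpha\beta}{s^2}\Big]\frac{s\,\dd s}{\sqrt{(s^2-\alpha^2)(\beta^2-s^2)}} .\label{eq:measure}
\end{equation}
For $s\le(|\alpha|+\beta)/2$ it is bounded by $C\rho j^{-1/2}\dd u$, while $\log(1+|g|^2)\le C\ee^{-u/2}j^{-1/4}$. Larger $s$ contribute $O(L\ee^{-cN})$. Hence $\mathcal I=O(\rho\,\ee^{-c|X|})$.

For $X\ge1$ we have $|g|=\ee^{-u}\sqrt j$, and (\ref{eq:j}) gives $|\dd\theta/\dd u|\le\ee^{-u}(1+y^{-1/2})$. By (\ref{eq:kernel}), the kernel of $\mathcal E$ is bounded by $|\log|u-u'||+C(u+u')$. Thus $\mathcal E=O(\ee^{-cX})$.

For $X\le-1$ write $|g|=\ee^{-u}/\sqrt j=\ee^{-V}$. Then $V$ increases through all of $\mathbb R$, and $-\dd\theta=\dd V/(2\pi\cosh V)$. The kernel of $\mathcal E$ is $\log|z-z'|$ with $z=1-\alpha^2/s^2=4j/(1+j)^2$. We compare $z$ with $z_0=4\ee^{2V-2|X|}=4j\,\ee^{2y}$. By (\ref{eq:j}),
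\[
\frac{\dd z}{\dd z_0}=\frac{(1-j)\,\ee^{-2y}}{(1+j)^3\,(1+2j\,\dd u/\dd j)}=\ee^{O(y)} .
\]
By the mean value theorem, replacing $z$ by $z_0$ changes the kernel by $O(y+y')$. It changes $\mathcal E$ by at most $C\int y\,|\dd\theta|=C\int\theta\,\dd u=O(\ee^{-c|X|})$. Under the probability measure $-2\,\dd\theta$, the variable $\ee^V$ is the modulus of a standard Cauchy variable. The sum and the difference of two independent standard Cauchy variables are Cauchy variables of scale $2$. So $\log|\ee^{2V}-\ee^{2V'}|$ has mean $2\log2$, and the double integral with $z_0$ equals $\log2-|X|/2$. Thus $\mathcal E=\log2+O(\ee^{-c|X|})$. Together with (\ref{eq:Ybound}) this proves the next result.

\begin{theorem}\label{thm:off}
Let $F_\infty=LM\fb+L\fh+M\fv+\fc$, with the coefficients of Theorem~\ref{thm:exact}. Uniformly for $|X|\ge1$,
\[
\log Z+F_\infty=2\theta_0\log2+O(\rho\,\ee^{-c|X|}).
\]
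At fixed $T\ne\Tc$ the error is $O(L\,\ee^{-c'M})$ with $c'>0$. In particular, (\ref{eq:fc}) is the corner free energy of the anisotropic model above $\Tc$, and it depends on the couplings only through $k$.
\end{theorem}

Below $\Tc$ this recovers, in integral form, the quantity computed by Baxter \cite{Baxter}. As in \cite{H2}, the term $\log2$ from the two ordered phases is not counted in $\fc$.

\section{The critical point}

Let $\alpha=0$, so that $1/\beta=\cosh2\Kv$, and let $\rho$ lie in a compact subset of $(0,\infty)$. Now $|g|=\ee^{-u}$ and $-\dd\theta=\dd u/(2\pi\cosh u)$ for $u>0$. The roots are $\ii\tau_\mu=s(\ii U_\mu)$ with $U_\mu=(\mu-\frac12)\pi$. Define
\[
\Omega(\tau)=2L\arsinh\frac{\tau\sinh2\Kv}{\sqrt{1+\tau^2}}+\arsinh\frac\tau\beta,\qquad\Omega'(0)=\rho N .
\]
Let $\langle\cdot\rangle$ be the average over independent $u,u'\in\mathbb R$ with density $1/(\pi\cosh u)$. The ingredients of Theorem~\ref{thm:exact} become
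\begin{subequations}\label{eq:critparts}
\begin{gather}
\mathcal I=\frac1{2\pi\ii}\int_0^\infty\log(1+\ee^{-2u})\,\dd\Omega(\ii s(u)),\qquad E=\tfrac1{16}\big\langle\log|s(u)^{-2}-s(u')^{-2}|\big\rangle,\\
v_\mu\ee^{-L\gamma_\mu}=\frac{4\tau_\mu\,\ee^{-\Omega(\tau_\mu)}}{\omega'(\ii\tau_\mu)}\exp\Big(-\frac{\sigma_\mu}2\Big\langle\log\Big(1+\frac{s(u)^2}{\tau_\mu^2}\Big)\Big\rangle\Big).
\end{gather}
\end{subequations}

\subsection{Expansion to all orders}

We eliminate $L$ and $M$ in favor of $\rho$ and $\delta=1/N$. Then $\omega/N$ and $\Omega/N$ are odd and analytic near $0$. They are affine in $\delta$, and their slopes at $0$ are exactly $1$ and $\rho$. By the inverse function theorem, each of
\[
\frac{Ns(u)}u,\qquad\frac{\omega'(s(u))}N,\qquad\frac{\Omega(\ii s(u))}{\ii\rho u},\qquad\frac{N^2[s(u)^2-s(u')^2]}{u^2-u'^2}
\]
is an analytic function of $(\delta^2u^2,\delta^2u'^2,\delta)$ near the origin, equal to $1$ when the first two arguments vanish.

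Restrict the integrals in (\ref{eq:critparts}) to $|u|,|u'|\le N^{1/8}$, and the sum (\ref{eq:sum}) to sets with $U_I=\sum_{\mu\in I}U_\mu\le N^{1/8}$. By (\ref{eq:kernel}) and the tail bound after (\ref{eq:Ybound}), the error is $O(\exp(-cN^{1/8}))$. In this range we apply Taylor's formula in $\delta$. The overall powers of $N$ cancel in every term of (\ref{eq:sum}), while $E$ contributes $\frac18\log N$. No term linear in $\delta$ occurs. At each order, the Taylor coefficients and remainders are bounded by a polynomial in $u,u'$ for the integrals, and by a polynomial in $U_I$ times the limiting term for the sum. The limiting terms inherit the exponential tail bound. We may thus remove the restrictions from the coefficients, and obtain for every $n$
\begin{align}
\mathcal I+E+\log\det(\mat1+\mat Y\mat Y^\top)={}&\tfrac18\log N+\tfrac1{16}\big\langle\log|u^{-2}-u'^{-2}|\big\rangle+\frac{\pi\rho}{48}+\log\Sigma(\rho)\nonumber\\
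&+\sum_{i=2}^n\Psi_i(\rho)N^{-i}+O(N^{-n-1}).\label{eq:exp}
\end{align}
Here we used $\int_0^\infty\log(1+\ee^{-2u})\,\dd u=\pi^2/24$. The functions $\Psi_i$ are real analytic. The limit $\Sigma(\rho)$ of (\ref{eq:sum}) is a sum of terms $\ee^{-\rho U_I}$ with positive coefficients that do not depend on the couplings. For balanced $I$, $U_I$ is a multiple of $2\pi$. So $\Sigma$ is a power series in $\ee^{-2\pi\rho}$ with constant term $1$, and it converges for all $\rho>0$.

\subsection{The eta function and the constant}

To identify $\Sigma$ we take isotropic couplings. Then $Z(L,M)=Z(M,L)$, and the exchange maps $(N,\rho)$ to $(\rho N,1/\rho)$. Comparing the two expansions gives first $\fh=\fv$, and then
\[
\mathcal F(1/\rho)=\rho^{-1/8}\mathcal F(\rho),\qquad\mathcal F(\rho)=\ee^{\pi\rho/48}\,\Sigma(\rho).
\]
Since $\eta(\ii/\rho)=\sqrt\rho\,\eta(\ii\rho)$, the function
\[
\mathcal F(\rho)^4\,\eta(\ii\rho)=\Sigma(\rho)^4\prod_{n\ge1}(1-\ee^{-2\pi n\rho})
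\]
is invariant under $\rho\mapsto1/\rho$. It is holomorphic for $\operatorname{Re}\rho>0$, has period $\ii$, and tends to $1$ as $\operatorname{Re}\rho\to\infty$. It is therefore a modular form of weight zero in $\ii\rho$, and so it equals $1$. Thus $\mathcal F(\rho)=\eta(\ii\rho)^{-1/4}$.

The average in (\ref{eq:exp}) is $2\langle\log|u+u'|\rangle-4\langle\log|u|\rangle$. A classical integral \cite{Vardi} gives
\[
\langle\log|u|\rangle=\log\frac{2\pi\,\Gamma(3/4)^2}{\Gamma(1/4)^2}.
\]
The sum $t=u+u'$ has density $2t/(\pi^2\sinh t)$, so $\langle|t|^z\rangle=8\pi^{-2}(1-2^{-z-2})\Gamma(z+2)\zeta_{\mathrm R}(z+2)$. We differentiate at $z=0$ and use the functional equation of $\zeta_{\mathrm R}$ to get
\[
\langle\log|u+u'|\rangle=\tfrac13\log2+\log2\pi+12\,\zeta_{\mathrm R}'(-1).
\]
Adding the constant from Theorem~\ref{thm:exact} and using $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$, we reach the critical expansion.

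\begin{theorem}\label{thm:crit}
Let $\sinh2\Kh\sinh2\Kv=1$, so that $N=2M+\cosh2\Kv$ and $\rho N=(2L+\cosh2\Kh)\sinh2\Kv$. There are real analytic functions $\Psi_i(\rho)$, depending on the anisotropy, such that for every $n\ge1$
\begin{align}
\log Z={}&-LM\fb-L\fh-M\fv+\frac18\log\Big(\frac M{\cosh2\Kv}+\frac12\Big)-\frac14\log\eta(\ii\rho)+C_0\nonumber\\
&+\sum_{i=2}^n\Psi_i(\rho)N^{-i}+O(N^{-n-1}),\label{eq:crit}
\end{align}
uniformly for $\rho$ in compact subsets of $(0,\infty)$. The constant is independent of the anisotropy and equals
\[
C_0=\frac G\pi+\frac32\zeta_{\mathrm R}'(-1)+\log\Gamma(\tfrac14)-\frac58\log\pi-\frac56\log2 .
\]
\end{theorem}

For isotropic couplings $\cosh2\Kv=\sqrt2$. We obtain (\ref{eq:cft}) with $F_0=C_0-\frac1{16}\log2$, which is (\ref{eq:F0}). At fixed $\varrho=L/M$, re-expanding (\ref{eq:crit}) produces only integer powers of $1/M$, as proposed in \cite{WIG}. The first correction comes entirely from the shifts. It is $A_2/\sqrt{LM}$ with
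\[
A_2=\sqrt{\frac\varrho2}\,\Big[\frac18-\frac{\pi(\varrho-1)}{48}\Big(1-24\sum_{n\ge1}\frac n{\ee^{2\pi n\varrho}-1}\Big)\Big].
\]
For $\varrho=1,2,4$ this gives $0.08838835$, $0.05955563$ and $-0.10090349$. The fitted values in \cite{WIG} are $0.0883883476(2)$, $0.0595556310(1)$ and $-0.1009034881(4)$.

\section{The finite-size scaling function}

For $X\ne0$ and $u>|X|$ put $g_X=\ee^{-u}\sqrt{(u-X)/(u+X)}$ and $\theta_X=\pi^{-1}\arctan g_X$. As before, $\theta_0=0$ for $X>0$ and $\theta_0=\frac12$ for $X<0$. Let $\Phi_1^2<\Phi_2^2<\dots$ be the squared zeros of $\cos\Phi+(X/\Phi)\sin\Phi$, and let $\Gamma_\mu=(X^2+\Phi_\mu^2)^{1/2}>0$. Define
\begin{gather*}
\tilde v_\mu=\frac{4(\Gamma_\mu-X)}{|1+X/\Gamma_\mu^2|}\Big[|\Phi_\mu^2|^{2\theta_0}\exp\Big(2\int_{|X|}^\infty\log(u^2+\Phi_\mu^2)\,\dd\theta_X\Big)\Big]^{\sigma_\mu},\\
\tilde Y_{\mu\nu}=\frac{\sqrt{\tilde v_\mu\tilde v_\nu}\;\ee^{-\rho(\Gamma_\mu+\Gamma_\nu)/2}}{\Phi_\nu^2-\Phi_\mu^2}\qquad(\mu\text{ odd},\ \nu\text{ even}),
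\end{gather*}
with $\tilde v_1$ extended continuously to $X=-1$. The determinant built from $\tilde{\mat Y}$ is the scaling form of the residual determinant introduced in \cite{H2}. The full scaling function is
\begin{align}
\Xi(X,\rho)={}&\frac1{2\pi}\int_{|X|}^\infty\log(1+g_X^2)\,\frac{\rho u+X/u}{\sqrt{u^2-X^2}}\,\dd u+\log\det(\mat1+\tilde{\mat Y}\tilde{\mat Y}^\top)\nonumber\\
&+\int_{|X|}^\infty\!\int_{|X|}^\infty\log\Big|\frac{X^2}{u^2}-\frac{X^2}{u'^2}\Big|\,\dd\theta_X(u)\,\dd\theta_X(u')+\theta_0|X| .\label{eq:Xi}
\end{align}
We compare it with (\ref{eq:main}) term by term for $0<|X|\le X_0$. Constants may now depend on $X_0$, but they stay bounded as $X\to0$.

We begin with $\mathcal E$. We have $|g|=g_X\ee^\xi$ with $\xi=\frac12\log[d(u,X)/d(u,-X)]$, and (\ref{eq:sder}) gives
\[
|\xi|+|\dot\xi|\le C|X|\min\{1,(1+u)^2/N^2\}.
\]
Moreover $\min(g_X,1/g_X)\le C\ee^{-u}\sqrt{1-X^2/u^2}$. Differentiating the arctangent, we obtain
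\begin{equation}
|\dot\theta|+|\dot\theta_X|\le C\,\mathsf n(u),\qquad|\dot\theta-\dot\theta_X|\le\frac{C|X|(1+u)^2}{N^2}\,\mathsf n(u),\label{eq:dens}
\end{equation}
where $\mathsf n(u)=\ee^{-u}[1+|X|/(u\sqrt{u^2-X^2})]$. The moments of $\mathsf n$ are bounded uniformly in $X$. By (\ref{eq:kernel}), changing the kernel of $\mathcal E$ to that of (\ref{eq:Xi}) costs $O(N^{-2})$. The modulus of the new kernel, integrated against $\mathsf n(u)\mathsf n(u')$ and any fixed polynomial, is $O(1+|\log|X||)$. To see this, substitute $u=|X|t$ in the second part of $\mathsf n$. The factor $|X|$ in (\ref{eq:dens}) absorbs the logarithm, so changing the measure also costs $O(N^{-2})$.

In $\mathcal I$, the range $u>N^{1/8}$ is negligible. For smaller $u$, the measure (\ref{eq:measure}) is the sum of $\rho u\,\dd u/\sqrt{u^2-X^2}$ and $X\,\dd u/(u\sqrt{u^2-X^2})$, each with relative error $O((1+u)^2/N^2)$. Replacing $|g|$ by $g_X$ in the logarithm causes a relative error of the same size. The limiting integrals converge absolutely and are $O(\rho)$ uniformly in $X$, also with the extra factor $(1+u)^2$. The total error is $O(\rho N^{-2})$.

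For the determinant, (\ref{eq:Ybound}) allows us to assume $\mu,\nu\le\log^2N$. By (\ref{eq:root}), $u_\mu=\omega(s_\mu)$ solves $X'\sinh u+u\cosh u=0$ with $X'=\alpha u_\mu/s_\mu=X+O(\mu^2/N^2)$. As $\operatorname{Im}u_\mu\in[(\mu-1)\pi,\mu\pi)$, this means $u_\mu^2=-\Phi_\mu^2(X')$. The derivative $\dd\Phi_\mu^2/\dd X=2\Phi_\mu^2/(\Gamma_\mu^2+X)$ is bounded for bounded $X$, uniformly in $\mu$; its singularity at $\mu=1$, $X=-1$ is removable. Hence $u_\mu^2=-\Phi_\mu^2+O(\mu^2/N^2)$. Up to relative errors $O(\mu^p/N^2)$, we then have at $w_\mu$
\[
\frac{N(R-\alpha\beta+w)}{\beta-\alpha}=(\Gamma_\mu-X)\,\ee^{-\Gamma_\mu/(\beta N)},\qquad L\gamma_\mu+\frac{\Gamma_\mu}{\beta N}=\rho\Gamma_\mu,\qquad\frac DN=1+\frac X{\Gamma_\mu^2}.
\]
By (\ref{eq:d}) and (\ref{eq:dens}), $\mathcal H(w_\mu)$ equals the square bracket in $\tilde v_\mu$ to the same accuracy. For $\mu=1$ and $X<0$, the factors $|w|$ and $D$ are not treated separately, but together by (\ref{eq:first}). It follows that the entries of $\tilde{\mat Y}$ are limits of those of $\mat Y$, so they obey (\ref{eq:Ybound}), and that $\mat Y-\tilde{\mat Y}$ is $O(N^{-2})$ in Hilbert--Schmidt norm. The function $\log\det(\mat1+\mat Y\mat Y^\top)$ is Lipschitz on bounded sets in this norm.

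This settles bounded $X$. Letting $N\to\infty$ in Theorem~\ref{thm:off} shows that also $\Xi=2\theta_0\log2+O(\rho\,\ee^{-c|X|})$ for $|X|\ge1$. Since $X_0$ is arbitrary, the approximation is uniform in temperature.

\begin{theorem}\label{thm:scal}
Let the couplings lie in a compact subset of $(0,\infty)^2$ with $T\ne\Tc$, and let $L/M$ be bounded below. Let $X=-M\log a-\frac12\log k$, and let $\rho$ be given by (\ref{eq:rho}). Then, as $M\to\infty$,
\[
\log Z=-F_\infty+\Xi(X,\rho)+o(\rho)
\]
uniformly in the couplings and in $L$. In every window $0<|X|\le X_0$ the error is $O(\rho M^{-2})$.
\end{theorem}

\section{Conclusions}

Formula (\ref{eq:main}) separates the bulk, surface and corner terms of the open Ising rectangle at every finite size. With it we have determined $\log Z$ up to a vanishing error at all temperatures and bounded aspect ratios, and to all orders at $\Tc$. The scaling function $\Xi$ depends on the couplings only through $X$ and $\rho$. This proves that the Casimir potential $-\log Z-F_\infty$ is universal with respect to the anisotropy.

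A determinant remains in (\ref{eq:main}), and \cite{H1} raised the question whether it factorizes. For $M\ge2$ it does not factorize as a polynomial in the quantities $\ee^{-L\gamma_\mu}$, regarded as independent variables. Indeed, (\ref{eq:sum}) has degree one in each variable, so two factors would involve disjoint sets of variables. It has no linear terms, so no quadratic term could join the two sets. But every odd variable is joined to every even one. This argument does not exclude product formulas of another kind. We have also not found closed forms for the coefficients $\Psi_i(\rho)$ in (\ref{eq:crit}).

\appendix

\section{Product formula for the corner free energy}

We show that (\ref{eq:fc}) is the product conjectured in the Appendix of \cite{H1}. Let $Q$ be the nome of the modulus $k<1$, and let $\vartheta_i=\vartheta_i(Q)$ be the theta constants. Thus $k=\vartheta_2^2/\vartheta_3^2$, $2\mathrm K(k)/\pi=\vartheta_3^2$ and $Q\,\dd\log k/\dd Q=\vartheta_4^4/2$. Differentiating (\ref{eq:fc}) and using $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$ gives
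\[
-k\frac{\dd\fc}{\dd k}=\frac{k^2}{4(1-k^2)}+\frac12-\frac{\mathrm K(k)}\pi,\qquad-Q\frac{\dd\fc}{\dd Q}=\frac{\vartheta_3^4+\vartheta_4^4}8-\frac{\vartheta_3^2\vartheta_4^4}4 .
\]
We insert two classical Lambert series. The first is the even part of Jacobi's four-square formula, and the second is in \cite[Ch.~17, Entry~17]{Berndt}:
\[
\frac{\vartheta_3^4+\vartheta_4^4}2=1+24\sum_{n\text{ odd}}\frac{nQ^{2n}}{1-Q^{2n}},\qquad\vartheta_3^2\vartheta_4^4=1-4\sum_{n\text{ odd}}\frac{(-1)^{(n-1)/2}n^2Q^n}{1-Q^n}.
\]
Integration from $Q=0$, where $\fc=0$, yields for arbitrary anisotropy
\begin{equation}
\ee^{-\fc}=\prod_{n=0}^\infty\frac{(1-Q^{4n+3})^{4n+3}}{(1-Q^{4n+2})^3\,(1-Q^{4n+1})^{4n+1}}\qquad(T>\Tc).\label{eq:product}
\end{equation}
For isotropic coupling $K$, the variable $q$ of \cite{H1} is defined by
\[
\tanh K=\sqrt q\;\frac{(q;q^8)_\infty(q^7;q^8)_\infty}{(q^3;q^8)_\infty(q^5;q^8)_\infty}.
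\]
Ramanujan's identity for this product \cite[Ch.~19, Entry~1]{Berndt} states that $\coth K-\tanh K=2\vartheta_3(q^2)/\vartheta_2(q^2)$. Hence $k=\sinh^22K=\vartheta_2(q^2)^2/\vartheta_3(q^2)^2$, so that $Q=q^2$. With this substitution, (\ref{eq:product}) is the conjectured formula.

\end{document}
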